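\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\cl}{cl}

\newcommand{\pc}[1]{\textup{$p$-\#\textsc{#1}}}
\newcommand{\problem}[4]{\begin{quote}#1\\
\textit{Input:} #2\\ \textit{Parameter:} #3\\ \textit{Question:} #4\end{quote}}

\title{Counting Connected Subgraphs and Graph Motifs:\\ Two Cliques Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jerrum and Meeks proved that counting the connected induced $k$-vertex subgraphs of a graph is \#W[1]-complete. We give a two-paragraph proof of the hardness, directly from the problem of counting cliques. It rests on the observation that two disjoint cliques induce a disconnected graph exactly when no edge joins them, and it needs no M\"obius function, linear algebra or non-vanishing coefficient. We also give a short proof of their companion theorem, an FPTRAS for monotone properties whose edge-minimal graphs have bounded treewidth, and we recover both of their results on graph motifs.
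\end{abstract}

\section{Introduction}

The study of counting induced subgraphs with a prescribed property, parameterised by their size, was begun by Jerrum and Meeks \cite{JM}. Their central example is the following.

\problem{\pc{Connected Induced Subgraph}}
{A graph $G$ and a positive integer $k$.}
{$k$.}
{How many sets of $k$ vertices induce a connected subgraph of $G$?}

\noindent
Their main theorem \cite[Thm.~2.1]{JM} states that this problem is \#W[1]-complete under fpt Turing reductions. The proof sets up a linear system indexed by the partitions of a $k$-element set, and shows it to be nonsingular using a determinant formula for meet-matrices and the M\"obius function of the partition lattice.

Several general hardness theorems now include this one. Meeks \cite{Meeks} used the Excluded Grid Theorem to treat monotone properties whose minimal graphs have unbounded treewidth. This applies after complementation, as the minimal graphs with disconnected complement are the complete bipartite graphs. Roth and Schmitt \cite{RS} obtained hardness from the homomorphism basis of Curticapean, Dell and Marx \cite{CDM} together with the non-vanishing of an Euler characteristic. Related alternating sums were analysed using group actions by D\"orfler, Roth, Schmitt and Wellnitz \cite{DRSW} and by D\"oring, Marx and Wellnitz \cite{DMW}, and using polynomials by Curticapean and Neuen \cite{CN}. Even when specialised to connectivity, these algebraic proofs expand the count as a linear combination of pattern counts, show that some hard pattern has a non-zero coefficient, and then isolate that term.

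In Section~\ref{exact} we dispense with all three steps. We build one coloured graph, the union of two cliques, whose \emph{disconnected} colourful sets are the ordered $k$-cliques of the input, and remove the colours by inclusion-exclusion. The only hardness result used is that of counting cliques.

The ingredients are known; our contribution is to notice that, on a union of two cliques, nothing more is needed. The edges missing between our two cliques form the graph used by Dell and Marx \cite[Lemma~B.1]{DM} to reduce clique to multicoloured biclique. Removing colours by inclusion-exclusion is standard, and is also the last step in \cite{JM}. The closest earlier argument we know is that of Curticapean, Dell, Fomin, Goldberg and Lapinskas \cite{CDFGL}, who pass from coloured bicliques to independent sets of given size in bipartite graphs in the same way, but do not apply this to connectivity. Also close in spirit are the recent ``clique scaffolds'' of Curticapean and Liu \cite{CL}, which fix some edges so that a property, or its negation, becomes an OR of the pairs in an $\ell$-set. Connectivity has no such scaffold for $\ell\ge3$: a graph that one extra edge makes connected has two components, and some pair of the $\ell$-set lies within one of them. We use an OR of the pairs across a bipartition instead.

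In Section~\ref{approximate} we reprove the approximation theorem \cite[Thm.~3.1]{JM}. Here the ideas are those of the original proof, namely colour coding \cite{AYZ} and Karp--Luby sampling \cite{KL}, first combined by Arvind and Raman \cite{AR}. We merge them into one bounded estimator, so that neither perfect hash families nor the counting theorems of \cite{AR} are required. Similar estimators, built from random colourings and sampled trees, are used in graphlet counting (see \cite{BLP}). Section~\ref{motif} deals with graph motifs. The rest of this section fixes notation and definitions.

\subsection{Notation}

Graphs are finite and simple, and $[k]=\{1,\ldots,k\}$. We write $\cl_k(G)$ for the number of $k$-cliques in $G$, and $\conn_k(G)$ for the number of $k$-vertex sets inducing a connected subgraph. In a vertex-coloured graph, a set is \emph{colourful} if it has exactly one vertex of each colour. A graph is \emph{co-bipartite} if its vertices can be covered by two cliques.

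We identify a labelled $k$-vertex graph with a graph on $[k]$, by naming each vertex after its label. For a tuple $\mathbf v=(v_1,\ldots,v_k)$ of distinct vertices of $G$, let $G[\mathbf v]$ be the graph on $[k]$ in which $ij$ is an edge exactly when $v_iv_j\in E(G)$. For graphs on $[k]$, the notation $H\subseteq H'$ means $E(H)\subseteq E(H')$.

A \emph{tree decomposition} of $H$ assigns a bag $D(x)\subseteq V(H)$ to each node $x$ of a tree, so that each edge lies within a bag and the nodes whose bags contain any given vertex form a non-empty subtree. The \emph{treewidth} of $H$ is the least $t$ for which this can be done with bags of size at most $t+1$.

\subsection{Parameterised counting complexity}

By \emph{fpt time} we mean time $h(k)|I|^{O(1)}$ on an instance $I$ with parameter $k$, where $h$ is computable. An \emph{fpt Turing reduction} is an oracle algorithm running in fpt time, whose queries have parameter bounded by a computable function of $k$. An \emph{fpt parsimonious reduction} is one that makes a single query and returns the answer unchanged. We use two basic facts about the class \#W[1], which is closed under fpt parsimonious reductions.

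\begin{thm}[Flum and Grohe \cite{FG04}, {\cite[Ch.~14]{FG06}}]\label{FG}
\leavevmode
\begin{enumerate}
\item The problem \pc{Clique}, of computing $\cl_k(G)$ with parameter $k$, is \textup{\#W[1]}-complete.
\item Counting the tuples that satisfy a given quantifier-free formula in a given finite relational structure, parameterised by the length of the formula, is in \textup{\#W[1]}.
\end{enumerate}
\end{thm}

An \emph{FPTRAS} is a randomised algorithm which, given an instance $I$ with answer $N$ and numbers $\epsilon,\delta\in(0,1)$, returns $z$ such that $\mathbb P[|z-N|>\epsilon N]\le\delta$. Its running time must be at most a computable function of $k$ times a polynomial in $|I|$, $1/\epsilon$ and $\log(1/\delta)$.

\subsection{Problems considered}

A \emph{property} is a computable sequence $\Phi=(\phi_1,\phi_2,\ldots)$, where $\phi_k$ maps the graphs on $[k]$ to $\{0,1\}$. It need not be invariant under relabelling. It is \emph{monotone} if $H\subseteq H'$ implies $\phi_k(H)\le\phi_k(H')$. An \emph{edge-minimal graph} of $\phi_k$ is a $\subseteq$-minimal graph $H$ with $\phi_k(H)=1$.

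\problem{\pc{Induced Subgraph With Property}$(\Phi)$}
{A graph $G$ and a positive integer $k$.}
{$k$.}
{How many $k$-tuples $\mathbf v$ of distinct vertices have $\phi_k(G[\mathbf v])=1$?}

\noindent
Connectivity is monotone, and its edge-minimal graphs are trees. For this property the answer is $k!\conn_k(G)$.

\section{\pc{Connected Induced Subgraph} is \#W[1]-complete}
\label{exact}

This section contains the whole proof of the main theorem.

\begin{thm}\label{main}
\pc{Connected Induced Subgraph} is \textup{\#W[1]}-complete under fpt Turing reductions, even on co-bipartite graphs.
\end{thm}

Let $G=(V,E)$ have $n$ vertices, and let $k\ge1$. Define a graph $F$ with two vertices $a_{i,u}$ and $b_{i,u}$ for each $i\in[k]$ and $u\in V$. The $a$-vertices form a clique, and so do the $b$-vertices. Join $a_{i,u}$ to $b_{j,v}$ \emph{unless}
\begin{equation}\label{nonedge}
(i=j\text{ and }u=v)\qquad\text{or}\qquad(i\ne j\text{ and }uv\in E).
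\end{equation}
Give $a_{i,u}$ colour $i$ and $b_{i,u}$ colour $k+i$. For $S\subseteq[2k]$, obtain $F_S$ from $F$ by deleting the vertices whose colours lie in $S$.

\begin{lma}\label{identity}
The number of colourful sets inducing a connected subgraph of $F$ is
\[
n^{2k}-k!\cl_k(G)\;=\;\sum_{S\subseteq[2k]}(-1)^{|S|}\conn_{2k}(F_S).
\]
\end{lma}

\begin{proof}
There are $n^{2k}$ colourful sets, each of the form
\[
\{a_{1,u_1},\ldots,a_{k,u_k}\}\cup\{b_{1,v_1},\ldots,b_{k,v_k}\}.
\]
Both halves are cliques, so the set is disconnected exactly when no edge joins them. By \eqref{nonedge}, this says that $u_i=v_i$ for all $i$ and $u_iu_j\in E$ for all $i\ne j$. The disconnected colourful sets are therefore in bijection with the $k!\cl_k(G)$ ordered $k$-cliques of $G$, which gives the left-hand side.

Now take any connected set of $2k$ vertices of $F$, and let $T$ be the set of colours it misses. Its contribution to the right-hand side is $\sum_{S\subseteq T}(-1)^{|S|}$. This is $1$ if $T=\emptyset$, that is, if the set is colourful, and $0$ otherwise.
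\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{identity} computes $\cl_k(G)$ from $4^k$ oracle calls, each with parameter $2k$ and on a co-bipartite graph with at most $2kn$ vertices. Hardness follows from Theorem~\ref{FG}(1).

For membership, equip the input graph $G$ with a linear order $<$ on its vertices. Then $\conn_k(G)$ is the number of tuples $(x_1,\ldots,x_k)$ satisfying
\[
x_1<\cdots<x_k\quad\wedge\bigvee_{T\text{ a tree on }[k]}\ \bigwedge_{ij\in E(T)}E(x_i,x_j),
\]
where for $k=1$ the formula is read as $x_1=x_1$. This formula is quantifier-free and depends only on $k$, so Theorem~\ref{FG}(2) applies.
\end{proof}

\section{Approximating \pc{Induced Subgraph With Property}$(\Phi)$}
\label{approximate}

We turn to the positive result of Jerrum and Meeks. Nothing here is needed for Theorem~\ref{main}.

\begin{thm}\label{approx}
Let $\Phi$ be monotone, and suppose that for some constant $t$ the edge-minimal graphs of every $\phi_k$ have treewidth at most $t$. Then \pc{Induced Subgraph With Property}$(\Phi)$ has an FPTRAS.
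\end{thm}

Applying this to connectivity and dividing by $k!$ gives the following.

\begin{cor}
\pc{Connected Induced Subgraph} has an FPTRAS.
\end{cor}

Section~\ref{background} records two standard tools, and Section~\ref{estimator} gives the algorithm.

\subsection{Background}
\label{background}

The first tool is the Chernoff bound \cite[Thm.~1.1]{DP}: if $Y$ is a sum of independent random variables with values in $[0,1]$, and $0<\epsilon<1$, then
\begin{equation}\label{chernoff}
\mathbb P\bigl[|Y-\mathbb EY|>\epsilon\,\mathbb EY\bigr]\le2\exp(-\epsilon^2\,\mathbb EY/3).
\end{equation}
The second is the usual dynamic programme for counting homomorphisms (see \cite{DST,AR}), whose proof we include for completeness.\footnote{Our algorithms draw integers uniformly from given ranges. With fair coins this is done by rejection sampling, each attempt succeeding with probability at least $1/2$. If there are at most $Q$ draws, allowing $\lceil\log_2(2Q/\delta)\rceil$ attempts for each adds at most $\delta/2$ to the failure probability. This is absorbed by running the algorithm with $\delta/2$ in place of $\delta$.}

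\begin{lma}\label{dp}
Fix $t$. Given a graph $H$ on $[k]$ of treewidth at most $t$, a graph $G=(V,E)$ and sets $V_1,\ldots,V_k\subseteq V$, put
\[
B=\{\mathbf v\in V_1\times\cdots\times V_k:\ v_iv_j\in E\text{ for all }ij\in E(H)\}.
\]
In fpt time we can compute $|B|$ and, if $B\neq\emptyset$, sample uniformly from $B$.
\end{lma}

\begin{proof}
In time depending only on $k$, find a rooted tree decomposition of $H$ with bags of size at most $t+1$. Call a partial map $\alpha$ from $[k]$ to $V$ \emph{valid} if it sends each $i$ in its domain into $V_i$, and each edge of $H$ within its domain to an edge of $G$. Let $W_x$ be the union of the bags at or below the node $x$. For valid $\alpha$ on $D(x)$, let $N_x(\alpha)$ count its valid extensions to $W_x$.

As $y$ ranges over the children of $x$, the sets $W_y\setminus D(x)$ are disjoint. Each has all its neighbours in $W_y$, and $W_y\cap D(x)\subseteq D(y)$. These sets can therefore be mapped independently, and
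\[
N_x(\alpha)=\prod_y\sum_\beta N_y(\beta),
\]
where $\beta$ ranges over the valid maps on $D(y)$ agreeing with $\alpha$ on $D(x)\cap D(y)$. Each table has at most $|V|^{t+1}$ entries, none exceeding $|V|^k$, so all can be filled in fpt time. The entries at the root sum to $|B|$.

To sample, shrink $V_1,\ldots,V_k$ in turn to singletons, choosing each singleton with probability equal to the count after shrinking divided by the count before. For any element of $B$, the product of these probabilities is $1/|B|$.
\end{proof}

\subsection{The estimator}
\label{estimator}

\begin{proof}[Proof of Theorem~\ref{approx}]
Let $A$ be the set of tuples to be counted in $G=(V,E)$, and put $N=|A|$. List the edge-minimal graphs $H_1,\ldots,H_m$ of $\phi_k$; if there are none, return $0$. By monotonicity, a tuple $\mathbf v$ of distinct vertices lies in $A$ exactly when $H_r\subseteq G[\mathbf v]$ for some $r$. Write $r(\mathbf v)$ for the least such $r$. One \emph{trial} produces a number $X$ in fpt time, as follows.
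\begin{enumerate}
\item Choose $r\in[m]$ and $f:V\to[k]$ uniformly and independently.
\item Apply Lemma~\ref{dp} with $H=H_r$ and $V_i=f^{-1}(i)$. If $B$ is empty, put $X=0$.
\item Otherwise sample $\mathbf v\in B$ uniformly. Put $X=|B|$ if $r(\mathbf v)=r$, and $X=0$ if not.
\end{enumerate}
The sets $V_i$ are disjoint, so $B\subseteq A$ and $0\le X\le N$. Given $r$ and $f$, the mean of $X$ is the number of $\mathbf v\in B$ with $r(\mathbf v)=r$. A fixed $\mathbf v\in A$ is among these exactly when $r=r(\mathbf v)$ and $f(v_i)=i$ for all $i$, an event of probability $q=1/(mk^k)$. Hence $\mathbb EX=qN$.

Run $s=\lceil3/(q\epsilon^2)\rceil\cdot\lceil\log_2(2/\delta)\rceil$ independent trials, and return the sum of their outcomes divided by $sq$. If $N=0$, this is exact. Otherwise, \eqref{chernoff} applied to the variables $X/N$ shows that the relative error exceeds $\epsilon$ with probability at most $2\exp(-\epsilon^2sq/3)\le\delta$. Since $1/q\le2^{\binom k2}k^k$, the running time is as required.
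\end{proof}

\section{Application to \pc{Graph Motif}}
\label{motif}

The counting version of \textsc{Graph Motif} studied in \cite{JM} is the following.

\problem{\pc{Graph Motif}}
{A graph $G$, a vertex-colouring $c$ and a multiset $M$ of colours.}
{$k=|M|$.}
{How many vertex sets induce a connected subgraph and have $M$ as their multiset of colours?}

\begin{thm}
\pc{Graph Motif} is \textup{\#W[1]}-hard, already when no colour is repeated in $M$.
\end{thm}

\begin{proof}
By Lemma~\ref{identity}, the answer for the coloured graph $F$ and the motif $[2k]$ is $n^{2k}-k!\cl_k(G)$.
\end{proof}

More generally, the problem \pc{ICSWP}$(\Phi)$ of \cite{JM} has the same input and parameter. It asks for the number of $k$-tuples $\mathbf v$ of distinct vertices such that $\phi_k(G[\mathbf v])=1$ and $(c(v_1),\ldots,c(v_k))$ is an ordering of $M$.

\begin{thm}
Under the hypotheses of Theorem~\ref{approx}, \pc{ICSWP}$(\Phi)$ has an FPTRAS.
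\end{thm}

\begin{proof}
Let $A$ now be the set of these tuples, and let $\mathcal O$ be the set of distinct orderings of $M$, so that $|\mathcal O|\le k!$. In each trial, also choose $(d_1,\ldots,d_k)\in\mathcal O$ uniformly and independently, and take $V_i=f^{-1}(i)\cap c^{-1}(d_i)$. Again $B\subseteq A$. For a fixed $\mathbf v\in A$ to contribute, we additionally need $d_i=c(v_i)$ for all $i$. The proof of Theorem~\ref{approx} therefore applies with $q=1/(mk^k|\mathcal O|)$.
\end{proof}

Once more we may take $\Phi$ to be connectivity and divide by $k!$.

\begin{cor}
\pc{Graph Motif} has an FPTRAS.
\end{cor}

\section{Conclusions and Open Problems}

The hardness of counting connected induced subgraphs comes down to the single identity of Lemma~\ref{identity}, and is already present in graphs covered by two cliques.

We close with a question about the number of oracle calls. Since $\conn_{2k}$ is additive over disjoint unions, two calls suffice on general graphs: one for the union of the $F_S$ with $|S|$ even, and one for the union of the rest. A parsimonious reduction would imply $\mathrm{FPT}=\mathrm{W}[1]$, because $\conn_k(G)>0$ exactly when some component of $G$ has at least $k$ vertices. Is there a comparably simple reduction from \pc{Clique} that makes one call and then processes the answer?

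\end{document}
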